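\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\nm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\N}{\nabla}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\SC}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[The Bach flow under sharp pinching]{The Bach flow under the sharp
conformal pinching condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient flow of the Weyl energy on four-manifolds, made parabolic
by the conformal term $\alpha(\Delta s)g$. Streets conjectured that the sharp
pinching condition of Chang, Gursky and Yang forces the Bach flow to converge to
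a round metric. We prove this up to a choice of conformal gauge. If $\alpha$
exceeds a universal constant, every pinched conformal class on an oriented
manifold contains a metric whose flow exists for all time and converges
exponentially to a round metric. For every $\alpha>0$, and without
orientability, the same holds after finitely many conformal changes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of the gradient flow of the Weyl
energy on closed connected four-manifolds of positive Yamabe constant. We begin
with notation. Write $\Rm$, $W$, $z$ and $s$ for the Riemann, Weyl, traceless
Ricci and scalar curvatures, and put $\Delta=\tr\N^2$. We measure $\Rm$ and $W$
as endomorphisms of $\Lambda^2$, so that $|W|^2=\frac14W_{ijkl}W^{ijkl}$, and
$\nm{\cdot}{p}$ is the $L^p$ norm. Set
\[
\WW=\int_M|W|^2\,dV,\qquad \ZZ=\frac12\int_M|z|^2\,dV,\qquad
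\SC=\frac1{24}\int_Ms^2\,dV .
\]
These are scale invariant, $\WW$ is conformally invariant, and the Gauss--Bonnet
formula reads
\begin{equation}\label{GB}
\SC+\WW-\ZZ=8\pi^2\chi(M).
\end{equation}
Up to a sign convention, $E:=\grad\WW$ is the Bach tensor
(\cite[Chapter 4.H]{Besse}):
\begin{equation}\label{bach}
E=-\tfrac12\Delta z+\tfrac16\N^2s-\tfrac1{24}(\Delta s)g
-W\circ z+z^2-\tfrac14|z|^2g+\tfrac s6z,
\end{equation}
where $(W\circ z)_{ij}=W_{ikjl}z^{kl}$. It is traceless and divergence free, and
$g$ is \emph{Bach-flat} if $E=0$.

The gradient flow of $\WW$ degenerates in the conformal directions, so one adds
a conformal term. For a constant $\alpha>0$, the \emph{Bach flow} is
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g=-E+\alpha(\Delta s)g .
\end{equation}
It preserves volume and decreases $\WW$. Short time existence was proved by
Bahuaud and Helliwell \cite{BH} for $\alpha=\frac1{12}$, and by Bour \cite{Bour}
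for a class of equations containing \eqref{flow} for all $\alpha>0$. Derivative
estimates and continuation criteria are in \cite{Bour,Lopez,StreetsLTB}, a
constant scalar curvature variant is in \cite{CLQ}, and stability near metrics of
constant curvature is studied in \cite{BGIM}.

Let $Y=Y_{[g]}$ be the Yamabe constant. Chang, Gursky and Yang \cite{CGY} proved
that $M$ is diffeomorphic to $S^4$ or $\mathbb{RP}^4$ whenever
\begin{equation}\label{hyp}
Y>0,\qquad \WW<4\pi^2\chi(M).
\end{equation}
In the full tensor norm the second condition is
$\int W_{ijkl}W^{ijkl}<16\pi^2\chi(M)$. Streets \cite{Streets} showed that the
gradient flow of $\int|\Rm|^2$ converges to a round metric when $Y>0$ and
$\WW+\ZZ$ is small. Bour \cite{Bour} obtained explicit, non-sharp thresholds for
related gradient flows. In \cite[\S7]{Streets}, Streets conjectured that under
\eqref{hyp} the Bach flow, with a suitable conformal term, exists for all time
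and converges to a round metric. He left open even the case of small energy. The
difficulty, also pointed out in \cite{Bour}, is that $\WW$ does not control
$\int|\Rm|^2$, and the latter need not decrease along \eqref{flow}.

We call a metric \emph{round} if it has constant positive sectional curvature.
We say that a solution \emph{converges} if it exists for all time and converges
exponentially, in every $C^k$, to a round metric.

\begin{thm}\label{main}
There is a universal constant $\alpha_0$ with the following property. If
$\alpha\geq\alpha_0$ and $(M^4,g)$ is a closed oriented manifold satisfying
\eqref{hyp}, then the conformal class of $g$ contains a metric $g_0$ such that
the solution of \eqref{flow} with initial condition $g_0$ converges.
\end{thm}

The constant in \eqref{hyp} cannot be increased, since the Fubini--Study metric
is Bach-flat with $\WW=4\pi^2\chi$. For the remaining values of $\alpha$, and on
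$\mathbb{RP}^4$, we allow the conformal gauge to be reset finitely often. A
\emph{Yamabe metric} is a unit volume minimizer of the Yamabe functional in its
conformal class.

\begin{thm}\label{reset}
Let $\alpha>0$ and let $(M^4,g)$ be a closed manifold satisfying \eqref{hyp}.
There are times $0=t_0<t_1<\dots<t_N$ and solutions $g_k(t)$ of \eqref{flow},
defined on $[t_k,t_{k+1}]$ for $k<N$ and on $[t_N,\infty)$ for $k=N$, such that
\begin{enumerate}
\item $g_0(0)$ is a Yamabe metric conformal to $g$,
\item $g_{k+1}(t_{k+1})$ is a Yamabe metric conformal to $g_k(t_{k+1})$,
\item $g_N(t)$ converges.
\end{enumerate}
\end{thm}

Thus the conformal class moves continuously, by the Bach flow, to a round one.
When $\WW$ is small no conformal change is needed, even if $\ZZ$ is large.

\begin{thm}\label{small}
Given $\alpha,\eta>0$ there is $\epsilon>0$ such that, if $(M^4,g)$ is closed and
\[
Y>0,\qquad \WW<\epsilon\chi(M),\qquad \ZZ\leq(8\pi^2-\eta)\chi(M),
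\]
then the solution of \eqref{flow} with initial condition $g$ converges.
\end{thm}

These theorems settle the conjecture up to the choice of conformal gauge. We do
not prove that the flow converges from \emph{every} metric in a class satisfying
\eqref{hyp}. Also, $\alpha_0$ comes from a compactness argument, and we do not
know whether it can be taken below $\frac1{12}$. We use the results of
\cite{CGY}, so there is no new proof of their sphere theorem here.

The proofs rest on coercive estimates that hold on the whole range \eqref{hyp}.
They come from two gap theorems. The first is essentially contained in
\cite{CGY}.

\begin{thm}\label{gap1} \textbf{Gap Theorem I.}
A closed oriented Bach-flat four-manifold with $Y>0$, $\chi=2$ and
$\WW\leq8\pi^2$ is conformal to the round $S^4$.
\end{thm}

\begin{thm}\label{gap2} \textbf{Gap Theorem II.}
Let $(X^4,h)$ be complete, connected, noncompact, Bach-flat and scalar-flat, with
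\[
Y\geq Y(S^4)/\sqrt2,\qquad \WW\leq8\pi^2,\qquad \ZZ<16\pi^2 .
\]
If every compact subset of $X$ embeds in $S^4$, then $h$ is flat.
\end{thm}

The constant $16\pi^2$ is attained by the Schwarzschild metric
$(1+|x|^{-2})^2dx^2$. The threshold $Y(S^4)/\sqrt2$, with a homological
assumption in the borderline case, also appears in Lai's recent work \cite{Lai}
on the gradient flow of $\int|\Rm|^2$.

The metric $g_0$ in Theorem \ref{main} is a version of Schoen's test function for
the Yamabe problem (see \cite{LP}). It is nearly round outside a tiny ball that
carries almost all of the Weyl energy. For large $\alpha$ the coercive estimates
bound the rate of growth of $\ZZ$, independently of the size of this ball, so the
flow is smooth for a definite time. We show that this time suffices to dissipate
nearly all of the concentrated energy, after which Theorem \ref{small} applies.

The paper is organized as follows. Section 2 derives compactness and smoothing
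estimates from a Sobolev inequality. Section 3 proves the gap theorems and the
coercive estimates. Section 4 proves Theorem \ref{main}, using the decay estimate
of Section 5 and Theorem \ref{small}. Section 6 proves Theorems \ref{reset} and
\ref{small}. Section 7 lists some open questions, and Section 8 is an appendix
on an algebraic inequality.

\section{Sobolev Constant Estimate}

Recall that $Y$ is the infimum of $\int(6|\N f|^2+sf^2)$ over compactly supported
$f$ with $\nm{f}{4}=1$. On a closed manifold Yamabe metrics exist, and
$Y^2\leq Y(S^4)^2=384\pi^2$ (see \cite{LP}). If $Y>0$, every metric in the
conformal class has $\SC\geq Y^2/24$ by the Cauchy--Schwarz inequality, with
equality for a Yamabe metric. By \eqref{GB}, Yamabe metrics therefore minimize
$\ZZ$ in their class, and on $S^4$
\begin{equation}\label{yam}
\frac{Y^2}{24}\geq16\pi^2-\WW,\qquad \ZZ\leq\WW\ \text{ for a Yamabe metric.}
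\end{equation}

For $\eta>0$ let $\UU_\eta$ be the set of unit volume metrics on $S^4$ with
\[
Y>0,\qquad \WW\leq8\pi^2,\qquad \ZZ\leq16\pi^2-\eta .
\]
Put $Y_*=Y(S^4)/\sqrt2$. By \eqref{GB} and \eqref{yam}, every constant multiple
of a metric in $\UU_\eta$ satisfies
\begin{equation}\label{sob}
\nm{\Rm}{2}^2\leq48\pi^2,\qquad
Y_*\nm{f}{4}^2\leq6\nm{\N f}{2}^2+\int sf^2\quad\text{for all }f.
\end{equation}
We abbreviate
\[
D=\nm{E}{2}+\nm{\Delta s}{2}.
\]
The quantities $\nm{E}{2}$, $\nm{\Delta s}{2}$, $\nm{\Rm}{4}^2$ and
$\operatorname{Vol}^{-1/2}$ all scale like $(\text{length})^{-2}$.

\begin{lemma}\label{cpt}
Let $g_i$ be constant multiples of metrics in $\UU_\eta$ with
$\nm{\Rm}{4}\leq C$.
\begin{enumerate}
\item The $W^{2,4}$ harmonic radius of $g_i$ is bounded below.
\item If $\nm{f_i}{H^1}\leq C$ and $\int|f_i|^3\geq c>0$, there are points $x_i$
with $\int_{B(x_i,1)}|f_i|^3\geq c'>0$.
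\item If $D(g_i)\to0$, then for any base points a subsequence converges, in the
pointed $W^{2,q}$ topology for all $q<\infty$, to a smooth complete Bach-flat
manifold of constant scalar curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int sf^2\leq\nm{s}{4}\nm{f}{2}\nm{f}{4}$, \eqref{sob} gives
$\nm{f}{4}\leq C\nm{f}{H^1}$. Hence balls of radius $r\leq1$ have volume at least
$cr^4$ \cite{Hebey}. Such a volume bound, together with an $L^p$ curvature bound
for some $p>2$, bounds the $W^{2,p}$ harmonic radius from below
\cite{Yang,Petersen}. This is (1).

For (2), cover by harmonic balls $B$ of a fixed radius, with bounded overlap. The
Sobolev inequality on each ball gives
\[
\int|f|^3\leq\sum_B\nm{f}{L^3(B)}^3\leq C\nm{f}{H^1}^2\sup_B\nm{f}{L^3(B)} .
\]

For (3), work in harmonic coordinates. The bound on $\Delta s$ bounds $s$ in
$W^{2,2}_{loc}$. Then \eqref{bach} bounds $\Delta z$ in $L^2_{loc}$, and so $z$
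in $W^{2,2}_{loc}$. The equation for the Ricci tensor in harmonic coordinates now
bounds $g_i$ in $W^{4,2}_{loc}$, which embeds compactly in $W^{2,q}_{loc}$. The
limit has $E=0$. Its scalar curvature is constant because
$\nm{\N s}{2}^2\leq\nm{s}{2}\nm{\Delta s}{2}\to0$. It is smooth by bootstrapping
the same equations.
\end{proof}

We next recall the basic estimates for the flow. Along \eqref{flow},
\[
\partial_t\Rm=-\tfrac14\Delta^2\Rm+g*\N^2\Delta s+P,\qquad
\partial_ts=-3\alpha\Delta^2s+P,
\]
where $P$ stands for terms $\N^2\Rm*\Rm+\N\Rm*\N\Rm+\Rm^{*3}$. Let
$\mathcal A_k=\nm{\N^k\Rm}{2}^2+b\nm{\N^ks}{2}^2$ with $b=b(\alpha)$ large.
Integration by parts and interpolation give
\begin{equation}\label{BBS}
\frac d{dt}\mathcal A_k+c\,\mathcal A_{k+2}\leq
C_k\nm{\Rm}{\infty}^{k+2}\nm{\Rm}{2}^2 ,
\end{equation}
as in \cite[\S6]{Bour}. Suppose that \eqref{sob} holds and $|\Rm|\leq2K$ on
$[t-K^{-2},t]$. At the scale $K^{-1/2}$ we then have a uniform Sobolev inequality
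and a lower volume bound. So \eqref{BBS} gives, on the second half of this
interval,
\begin{equation}\label{deriv}
\nm{\N^k\Rm}{2}\leq C_kK^{k/2},\qquad |\N^k\Rm|\leq C_kK^{1+k/2}.
\end{equation}
Moreover, a solution whose Yamabe constant has a positive lower bound can be
continued as long as its curvature is bounded \cite[Theorem 1.5]{Bour}. Constants
in estimates for the flow may depend on $\alpha$.

\begin{lemma}\label{smooth}
Let $g(t)$, $t\in[0,\tau]$, solve \eqref{flow} and satisfy \eqref{sob}. Suppose
that $e:=\int_0^\tau\nm{\Rm}{4}^4\,dt\leq e_0$. Then, with $C_k=C_k(\alpha,e_0)$,
\[
\nm{\N^k\Rm}{2}\leq C_kt^{-k/4},\qquad |\N^k\Rm|\leq C_kt^{-1/2-k/4}.
\]
On $[\tau/32,\tau]$ we also have $|\N^k\Rm|\leq\omega_k(e)\tau^{-1/2-k/4}$, where
$\omega_k$ depends only on $\alpha$ and $e_0$, and $\omega_k(e)\to0$ as $e\to0$.
\end{lemma}

\begin{proof}
Suppose that $|\Rm|\leq2K$ on $[t-K^{-2},t]$ and $|\Rm|(x,t)\geq\theta K$. By
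\eqref{deriv} there is $c=c(\theta)>0$ such that $|\Rm|\geq\frac34\theta K$ on
$B(x,cK^{-1/2})\times[t-cK^{-2},t]$. The lower volume bound gives
\begin{equation}\label{cost}
\int_{t-cK^{-2}}^t\nm{\Rm}{4}^4\,dt\geq c'(\theta)>0 .
\end{equation}
Let $F(t)=t^{1/2}\nm{\Rm}{\infty}$. For $m\geq1$ let $t_m$ be the first time at
which $F=2^m$, if there is one. The observation above applies at $t_m$, with
$K=2^mt_m^{-1/2}$ and $\theta=1$. On $[t_m-cK^{-2},t_m]$ we have $F>2^{m-1}$, so
these intervals are disjoint. By \eqref{cost} there are at most $e_0/c'(1)$ of
them. Hence $F\leq C$, and \eqref{deriv} gives the first assertion. The second
follows for $k=0$ from \eqref{cost} with $K=Ct^{-1/2}$ and $\theta$ arbitrary,
and for $k>0$ by interpolation.
\end{proof}

\section{Gap Theorems and Coercive Estimates}

We use two integral identities on a closed oriented four-manifold. Put
$W(z,z)=\langle W\circ z,z\rangle$ and $\det W=\det W^++\det W^-$. Then
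\begin{align}
\int\langle E,z\rangle&=\int\tfrac12|\N z|^2-\tfrac1{24}|\N s|^2+\tfrac s6|z|^2
+\tr z^3-W(z,z),\label{Wa}\\
\int\langle E,z\rangle&=\int|\N W|^2+\tfrac s2|W|^2-18\det W-\tfrac12W(z,z).
\label{Wb}
\end{align}
The first follows from \eqref{bach} and $\divg z=\frac14ds$. For the second, write
$E_{ij}=-\N^k\N^lW_{ikjl}-\frac12(W\circ z)_{ij}$, integrate by parts, and apply
the Weitzenb\"ock formula for $W^\pm$; see \cite[\S3]{CGY}.

\begin{proof}[Proof of Theorem \ref{gap1}]
We follow \cite{CGY}. By Theorem C there, a Bach-flat manifold with $Y>0$ and
$\WW=4\pi^2\chi$ is conformal to $\mathbb{CP}^2$ or to a quotient of
$S^3\times S^1$. Neither has $\chi=2$, so $\WW<8\pi^2$. Thus \eqref{hyp} holds,
and \cite[Theorem 1.1]{CGY} provides a conformal metric with $s>0$ and
\[
\tfrac1{24}s^2=\nu^2+\lambda,\qquad \nu^2:=|W|^2+\tfrac12|z|^2,
\]
for a constant $\lambda>0$. This metric is again Bach-flat. Differentiating the
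equation gives $\frac1{24}|\N s|^2\leq|\N W|^2+\frac12|\N z|^2$. Adding
\eqref{Wa} and \eqref{Wb} and applying Lemma \ref{alg}, we obtain
\[
0\geq\frac16\int\big(s-\sqrt{24}\,\nu\big)\big(|z|^2+3|W|^2\big).
\]
Since $s>\sqrt{24}\,\nu$, both $z$ and $W$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap2}]
As $s=0$, the bound on $Y$ is a Sobolev inequality. A complete scalar-flat
Bach-flat manifold with a Sobolev inequality and $\Rm\in L^2$ has finitely many
ends, each asymptotic to a flat cone $\mathbb R^4/\Gamma$ \cite{TV1,TV2}. Each
end is ALE of every order $\tau<2$ \cite{StreetsALE,AV}. That is, in suitable
coordinates $\partial^j(h-\delta)=O(|x|^{-\tau-j})$.

Radial test functions supported far out on an end give
$Y\leq Y(S^4)|\Gamma|^{-1/2}$, so $|\Gamma|\leq2$. Since $\mathbb{RP}^3$ does not
embed in $S^4$ \cite{Hantzsche}, every $\Gamma$ is trivial. Let $k$ be the number
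of ends, and let $\hat X$ be obtained by adding one point to each. A compact core
of $X$ embeds in $S^4$ and is bounded by three-spheres. By the Mayer--Vietoris
sequence its first and second homology groups vanish. Hence $\chi(\hat X)=2$ and
$\chi(X)=2-k$.

The conformal structure extends smoothly to $\hat X$. Indeed, in the inverted
coordinates $y=x/|x|^2$ the metric $|x|^{-4}h$ is of class $W^{2,q}$ near $y=0$
for every $q<\infty$. After a local conformal change of the same class it is
scalar-flat. By \eqref{bach} it then satisfies $\Delta z=\Rm*z$ away from the
origin. This equation holds weakly across the origin because $z\in L^q$ with
$q>2$, and bootstrapping in harmonic coordinates shows that the metric is smooth.

Points have zero capacity, so $\hat X$ has positive Yamabe constant. Theorem
\ref{gap1} now gives $W=0$. The Gauss--Bonnet formula for $X$ is
$\WW-\ZZ=8\pi^2(\chi(X)-k)$, so $\ZZ=16\pi^2(k-1)$. Therefore $k=1$ and $z=0$.
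\end{proof}

In the next proposition, the small coefficient of $\nm{E}{2}$ in \eqref{c2} is
what will allow us to control $\ZZ$ for large $\alpha$.

\begin{prop}\label{coer}
For each $\eta>0$ there is $C=C(\eta)$ such that every $g\in\UU_\eta$ satisfies
\begin{align}
\nm{\Rm}{4}^2&\leq C(1+D),\label{c1}\\
\nm{sz}{2}&\leq\nm{E}{2}+C\big(1+\nm{\Delta s}{2}\big),\label{c2}\\
\nm{W}{2}+\nm{z}{2}+\nm{sz}{2}&\leq CD.\label{c3}
\end{align}
\end{prop}

\begin{proof}
Suppose \eqref{c1} fails. After rescaling we have metrics $g_i$ with
$\nm{\Rm}{4}=1$, $D\to0$ and volume tending to infinity. By \eqref{Wa},
\eqref{Wb} and $\nm{\N s}{2}^2\leq\nm{s}{2}\nm{\Delta s}{2}$,
\[
\nm{\N\Rm}{2}^2\leq CD+C\int|\Rm|^3\leq C .
\]
Applying \eqref{sob} to $f=|\Rm|$ gives $Y_*\leq CD+C\int|\Rm|^3$. So
$\int|\Rm|^3$ is bounded below. By Lemma \ref{cpt}, a subsequence converges, for
suitable base points, to a complete nonflat Bach-flat manifold $X$ of constant
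scalar curvature. As the volumes diverge, $X$ is noncompact and has infinite
volume. Since $s\in L^2$, it is scalar-flat. The bounds on $Y$, $\WW$ and $\ZZ$
pass to the limit, and compact subsets of $X$ embed in $S^4$. This contradicts
Theorem \ref{gap2}.

For \eqref{c2}, we claim that for each $\theta>0$ there is $C_\theta$ such that
\begin{equation}\label{alt}
\nm{s}{4}\leq\theta\nm{\Rm}{4}\qquad\text{or}\qquad
\nm{\Rm}{4}^2\leq C_\theta\big(1+\nm{\Delta s}{2}\big).
\end{equation}
Otherwise, after rescaling, there are metrics with $\nm{\Rm}{4}=1$,
$\nm{s}{4}>\theta$, $\nm{\Delta s}{2}\to0$ and volume tending to infinity. Then
$\nm{\N s}{2}\to0$, and \eqref{sob} with $f=s$ bounds $\int|s|^3$ from below.
Choose points $x_i$ by Lemma \ref{cpt}(2). By Lemma \ref{cpt}(1) and the
Poincar\'e inequality, a subsequence of the scalar curvatures converges to a
nonzero constant, in $L^2$ on $B(x_i,R)$ for each $R$. For large $i$ these balls
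have volume at least $cR$, which contradicts the bound on $\nm{s}{2}$. This proves
\eqref{alt}. Now $\nm{sz}{2}\leq C\nm{s}{4}\nm{\Rm}{4}$. In the first case of
\eqref{alt} this is at most $C\theta(1+D)$, by \eqref{c1}. In the second it is at
most $CC_\theta(1+\nm{\Delta s}{2})$. A small choice of $\theta$ gives \eqref{c2}.

Finally, suppose \eqref{c3} fails along a sequence $g_i$. By \eqref{c1} its left
side is at most $C(1+D)$. So $D\to0$, and $\nm{\Rm}{4}$ is bounded. The volume is
one, so by Lemma \ref{cpt} a subsequence converges in $W^{2,q}$ to a Bach-flat
metric on $S^4$ of constant scalar curvature $s_0>0$. By Theorem \ref{gap1} and
Obata's theorem \cite{Obata}, the limit is round. Thus the metrics $g_i$ have
uniform Sobolev and Poincar\'e constants, and $W$, $z$ and $s-s_0$ tend to zero in
$L^2$. In particular $\nm{\N s}{2}\leq C\nm{\Delta s}{2}$. The sum of \eqref{Wa}
and \eqref{Wb} now gives
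\[
c\big(\nm{z}{H^1}^2+\nm{W}{H^1}^2\big)\leq2\nm{E}{2}\nm{z}{2}
+C\nm{\Delta s}{2}^2+o(1)\big(\nm{z}{4}^2+\nm{W}{4}^2\big).
\]
Hence $\nm{z}{H^1}+\nm{W}{H^1}\leq CD$. Also
$\nm{sz}{2}\leq\nm{s}{4}\nm{z}{4}\leq CD$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We have $\grad\SC=\frac1{12}(\N^2s-(\Delta s)g-sz)$. Since $E$ is traceless and
divergence free, \eqref{GB} gives, along \eqref{flow},
\begin{equation}\label{evol}
\frac d{dt}\WW=-\nm{E}{2}^2,\qquad
\frac d{dt}\ZZ=-\nm{E}{2}^2-\frac\alpha4\nm{\Delta s}{2}^2
+\frac1{12}\int s\langle E,z\rangle .
\end{equation}

\begin{lemma}\label{mono}
Given $\alpha,\eta>0$ there is $A$ with the following property. Let $g(t)$ be the
maximal solution of \eqref{flow} with $g(0)\in\UU_\eta$. As long as
$\ZZ\leq16\pi^2-\eta$, the solution stays in $\UU_\eta$, does not become singular,
and satisfies
\begin{equation}\label{lyap}
\frac d{dt}(\ZZ+A\WW)\leq-A^{-1}D^2,\qquad
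\int_a^b\nm{\Rm}{4}^4\,dt\leq C(1+b-a).
\end{equation}
\end{lemma}

\begin{proof}
The volume is constant and $\WW$ decreases. The Yamabe constant is continuous in
time, and it is at least $Y_*$ whenever it is positive. So $g(t)\in\UU_\eta$. By
\eqref{evol} and \eqref{c3},
\[
\frac d{dt}\ZZ\leq-\frac\alpha4\nm{\Delta s}{2}^2+C\nm{E}{2}D
\leq-\frac\alpha8\nm{\Delta s}{2}^2+C'\nm{E}{2}^2 .
\]
This gives the first inequality for large $A$. It bounds $\int D^2\,dt$, so the
second follows from \eqref{c1}. By Lemma \ref{smooth} the curvature stays bounded
on finite time intervals, and so the solution can be continued.
\end{proof}

We now construct the initial metrics.

\begin{lemma}\label{gauge}
Let $g$ be a metric on $S^4$ with $Y>0$ and $\WW\leq8\pi^2$. For small $\rho>0$
there are unit volume metrics $g_\rho$ conformal to $g$ with
$\ZZ(g_\rho)\leq9\pi^2$, such that the metrics $h_\rho=\rho^{-2}g_\rho$ satisfy
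\begin{gather}
\nm{\N^k\Rm}{2}+\nm{\N^k\Rm}{\infty}\leq C_k\quad\text{for all }k,\label{reg}\\
\lim_{R\to\infty}\ \sup_\rho\int_{S^4\setminus B_{h_\rho}(q,R)}|W|^2\,dV=0
\label{conc}
\end{gather}
for some point $q$, with $C_k$ independent of $\rho$.
\end{lemma}

\begin{proof}
Fix $p\in S^4$ and let $d=d_g(p,\cdot)$. Let $G>0$ be the Green's function of
$L=-6\Delta+s$ with pole $p$, normalized so that
$\N^j(G-d^{-2})=O(d^{-1-j})$ for $j\leq2$. Using a cutoff function, form $H>0$
equal to $d^{-2}$ on $B(p,\delta)$ and to $G$ outside $B(p,2\delta)$. Then $LH/H$
is $O(1)$ on $B(p,\delta)$, is $O(\delta^{-1})$ on the annulus, and vanishes
elsewhere. So $\nm{LH/H}{2}\leq C\delta$. The function $v=1/H$ is smooth on $S^4$
and equals $d^2$ near $p$. Put
\[
\sigma=(\rho^2+v)^{1/2},\qquad u=\rho\,\sigma^{-2}.
\]
Near $p$ we have $\Delta v=8+O(v)$ and $|\N v|^2=4v$. Therefore
\[
\frac{Lu}u=s+\frac{6\Delta v}{\sigma^2}-\frac{12|\N v|^2}{\sigma^4}
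=\frac{48\rho^2}{\sigma^4}+b_\rho ,
\]
where $b_\rho$ is bounded independently of $\rho$ and tends to $LH/H$ away from
$p$ as $\rho\to0$. The square of the $L^2$ norm of $48\rho^2\sigma^{-4}$ tends to
$384\pi^2$, and $24\,\SC(u^2g)=\nm{Lu/u}{2}^2$. Hence, fixing $\delta$ small, we
have $\SC(u^2g)\leq17\pi^2$ for all small $\rho$. By \eqref{GB},
$\ZZ(u^2g)\leq9\pi^2$.

The volume of $u^2g$ tends to $\pi^2/6$. Let $g_\rho$ be its multiple of unit
volume. Then $h_\rho$ is $\sigma^{-4}g$ times a constant that is bounded above and
below. Since $|\N^j\log\sigma|_g\leq C_j\sigma^{-j}$, the metric $\sigma^{-4}g$
has $|\N^k\Rm|\leq C_k\sigma^{k+2}$ and volume form $\sigma^{-8}dV_g$. This gives
\eqref{reg}, apart from the bound on $\nm{\Rm}{2}$, which is in \eqref{sob}.

Finally, fix $q\neq p$. The complement of $B_g(p,r)$ lies within $h_\rho$-distance
$C(r)$ of $q$. The Weyl energy of $B_g(p,r)$ is conformally invariant and is
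$O(r^4)$. This proves \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{CGY} we may take $M=S^4$. Let $C_0$ be the constant in \eqref{c2} for
$\eta=4\pi^2$, and set $\alpha_0=C_0^2$. Suppose $\alpha\geq\alpha_0$. As long as
a solution lies in $\UU_{4\pi^2}$, \eqref{evol} and \eqref{c2} give
\[
\frac d{dt}\ZZ\leq-\frac{11}{12}\nm{E}{2}^2-\frac\alpha4\nm{\Delta s}{2}^2
+\frac{C_0}{12}\nm{E}{2}\big(1+\nm{\Delta s}{2}\big)\leq C_0^2 .
\]
Let $T=\min\{1,\pi^2/C_0^2\}$. By Lemma \ref{mono}, the solution $g_\rho(t)$
starting at the metric $g_\rho$ of Lemma \ref{gauge} exists on $[0,T]$ and
satisfies $\ZZ\leq10\pi^2$ there. The time $T$ does not depend on $\rho$.
Proposition \ref{decay} below shows that $\WW(g_\rho(T))\to0$ as $\rho\to0$. So
for small $\rho$ the metric $g_\rho(T)$ satisfies the hypotheses of Theorem
\ref{small} with $\eta=3\pi^2$, and the solution converges.
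\end{proof}

\section{A-priori Decay of Concentrated Weyl Energy}

At time $t$ the flow has smoothed the metric at the scale $t^{1/4}$. We show that
Weyl energy spreads no faster than this. On the other hand, at most dyadic times
a ball of radius comparable to $t^{1/4}$ is almost flat. The metrics at different
times need not be uniformly equivalent, so we choose a new cutoff function at each
scale.

\begin{prop}\label{decay}
Fix $\alpha,\eta>0$ and $0<T\leq1$. For small $\rho>0$ let $g_\rho(t)$,
$t\in[0,T]$, be solutions of \eqref{flow} lying in $\UU_\eta$, and suppose that
$h_\rho=\rho^{-2}g_\rho(0)$ satisfies \eqref{reg} and \eqref{conc}. Then
$\WW(g_\rho(T))\to0$ as $\rho\to0$.
\end{prop}

\begin{proof}
Constants below are independent of $\rho$. The metrics
$h(t)=\rho^{-2}g_\rho(\rho^4t)$ solve \eqref{flow} on $[0,T\rho^{-4}]$. By
\eqref{evol}, \eqref{lyap} and scale invariance,
\[
\int_0^{T\rho^{-4}}\big(\nm{E}{2}^2+\nm{\Rm}{4}^4\big)\,dt\leq C .
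\]

\emph{Step 1: curvature bounds.} While $t\leq1$ and $|\Rm|$ is at most twice the
bound in \eqref{reg}, the estimates \eqref{reg}, \eqref{BBS} and \eqref{sob} bound
all derivatives of curvature, and hence $\partial_t\Rm$. So these bounds hold on a
time interval $[0,c]$. Combining this with Lemma \ref{smooth}, we get for all $t$
\begin{equation}\label{hb}
\nm{\N^k\Rm}{2}\leq C_k(1+t)^{-k/4},\qquad
|\N^k\Rm|\leq C_k(1+t)^{-1/2-k/4}.
\end{equation}
Put $t_{-1}=0$. For $j\geq0$ put $\ell_j=2^j$, $t_j=\ell_j^4$ and
$I_j=[t_{j-1},t_j]$. We consider only those $j$ with $t_j\leq T\rho^{-4}$. Let
\[
e_j=\int_{t_{j-1}/2}^{t_j}\nm{\Rm}{4}^4\,dt,\qquad
\lambda_j=\exp\Big(\frac12\int_{I_j}\nm{\partial_th}{\infty}\,dt\Big).
\]
Lengths change by a factor of at most $\lambda_j$ during $I_j$. We have
$\sum e_j\leq C$, and $\lambda_j\leq C$ by \eqref{hb}. For $j\geq1$, Lemma
\ref{smooth} gives
\begin{equation}\label{om}
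\ell_j^2|\Rm|+\ell_j^4|\partial_th|\leq\omega(e_j)\quad\text{on }I_j,
\end{equation}
where $\omega(e)\to0$ as $e\to0$. Hence the numbers $a_j=1.1\lambda_j$ are
bounded, and $a_j\leq\frac32$ for all but a bounded number of indices.

\emph{Step 2: one scale.} Let $\mathcal O(t,R)$ be the Weyl energy of $h(t)$
outside $B_{h(t)}(q,R)$. We claim that for $R\geq100\ell_j$
\begin{equation}\label{step}
\mathcal O(t_j,a_jR)\leq\mathcal O(t_{j-1},R)+C\ell_j/R .
\end{equation}
By \eqref{hb} and \eqref{sob}, the metric $h(t_{j-1})$ has bounded geometry at
the scale $\ell_j$. Smoothing its distance function from $q$ at this scale, we
find $\psi:S^4\to[0,1]$ that vanishes on $B(q,R)$, equals $1$ outside
$B(q,1.1R)$, and satisfies
\[
|\N\psi|\leq\frac CR,\qquad|\N^2\psi|\leq\frac C{R\ell_j}.
\]
These bounds persist on $I_j$, because there $|\partial_th|\leq C\ell_j^{-4}$ and
$|\N\partial_th|\leq C\ell_j^{-5}$.

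The density $|W|^2dV$ is pointwise conformally invariant, so the conformal term in
\eqref{flow} does not affect it. Integrating by parts as in the computation of
$\grad\WW$ gives
\[
\frac d{dt}\int\psi|W|^2=-\int\psi|E|^2
+\int E*\big(\N^2\psi*W+\N\psi*\N W\big).
\]
By \eqref{hb}, the right side is at most $C(R\ell_j)^{-1}\nm{E}{2}$ on $I_j$. The
Cauchy--Schwarz inequality gives $\int_{I_j}\nm{E}{2}\,dt\leq C\ell_j^2$. Since
$\psi=1$ outside $B_{h(t_j)}(q,a_jR)$, this proves \eqref{step}.

\emph{Step 3: summation.} Fix large numbers $\Lambda$ and $m$, and take $\rho$ so
small that $t_{2m}\leq T\rho^{-4}$. Choose $J\in[m,2m]$ with $e_J\leq C/m$. Define
radii backwards by $R_J=\Lambda\ell_J$ and $R_{j-1}=R_j/a_j$. By Step 1,
\[
R_{j-1}\geq c\Lambda\ell_J(2/3)^{J-j}=c\Lambda\ell_j(4/3)^{J-j},
\qquad0\leq j\leq J .
\]
So \eqref{step} applies with $R=R_{j-1}$ when $\Lambda$ is large, and the errors
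form a geometric series. Thus
\[
\mathcal O(t_J,\Lambda\ell_J)\leq\mathcal O\big(0,c\Lambda(4/3)^m\big)+C/\Lambda .
\]
By \eqref{hb} and volume comparison, $B_{h(t_J)}(q,\Lambda\ell_J)$ has volume at
most $C(\Lambda)\ell_J^4$. By \eqref{om}, its Weyl energy is at most
$C(\Lambda)\omega(e_J)^2$. As $\WW$ is nonincreasing,
\[
\WW(g_\rho(T))\leq\mathcal O\big(0,c\Lambda(4/3)^m\big)+C/\Lambda
+C(\Lambda)\omega(e_J)^2 .
\]
Let $\rho\to0$, then $m\to\infty$ using \eqref{conc}, and then $\Lambda\to\infty$.
\end{proof}

\section{Exponential Convergence}

\begin{prop}\label{conv}
A solution of \eqref{flow} that stays in $\UU_\eta$ on its maximal interval of
existence converges.
\end{prop}

\begin{proof}
By Lemma \ref{mono} the solution exists for all time. By \eqref{c3} we have
$\ZZ+A\WW\leq CD^2$, so \eqref{lyap} shows that $\ZZ$ and $\WW$ decay
exponentially. Lemma \ref{smooth}, applied on intervals of length one, bounds all
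derivatives of curvature uniformly for $t\geq1$. With \eqref{sob} this gives a
uniform Sobolev inequality. By interpolation, $W$, $z$ and all their derivatives
decay exponentially in $L^\infty$. Since $ds=4\divg z$, \eqref{bach} shows that the
same is true of $\partial_tg$. Hence $g(t)$ converges exponentially in every $C^k$.
The limit has $W=z=0$ and $Y>0$, so it is round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Take $\epsilon<4\pi^2$, so that $M$ is $S^4$ or $\mathbb{RP}^4$ by \cite{CGY}. The
hypotheses and the flow lift to the universal cover. So we may assume that $M=S^4$
has unit volume, $\WW<2\epsilon$ and $\ZZ\leq16\pi^2-2\eta$. Let
$A=A(\alpha,\eta)$ be as in Lemma \ref{mono}, and require also that
$2A\epsilon<\eta$. While the solution lies in $\UU_\eta$, \eqref{lyap} gives
$\ZZ\leq16\pi^2-2\eta+2A\epsilon<16\pi^2-\eta$. So it never leaves $\UU_\eta$, and
Proposition \ref{conv} applies.
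\end{proof}

For Theorem \ref{reset} we need to know that Yamabe metrics lie below the
Schwarzschild threshold. On $\mathbb{RP}^4$ this does not follow from \eqref{yam}
alone.

\begin{lemma}\label{rp4}
Let $g$ be the lift to $S^4$ of a Yamabe metric with $Y>0$ on $S^4$ or
$\mathbb{RP}^4$. Then $\ZZ(g)\leq2\WW(g)$.
\end{lemma}

\begin{proof}
For $S^4$ use \eqref{yam}. For $\mathbb{RP}^4$ let $\iota$ be the deck involution.
Let $v_1^{-2}g$ be a Yamabe metric on $S^4$, and put $v_2=v_1\circ\iota$. The
traceless Ricci tensor of $v^{-2}g$ is
\[
z_v=z+2v^{-1}\big(\N^2v-\tfrac14(\Delta v)g\big).
\]
Thus $vz_v$ is linear in $v$, and $z_{v_1+v_2}$ is pointwise a convex combination
of $z_{v_1}$ and $z_{v_2}$. The $L^2$ norm of a covariant two-tensor is conformally
invariant in dimension four. So, by \eqref{yam},
\[
\ZZ\big((v_1+v_2)^{-2}g\big)\leq\ZZ(v_1^{-2}g)+\ZZ(v_2^{-2}g)\leq2\WW(g).
\]
The metric on the left descends to $\mathbb{RP}^4$, where the Yamabe metric
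minimizes $\ZZ$ in its class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reset}]
We evaluate all energies on the universal cover $S^4$, rescaled to unit volume. By
\eqref{hyp} the initial Weyl energy is $8\pi^2-\eta$ for some $\eta>0$. By Lemma
\ref{rp4}, every Yamabe metric on $M$ with $Y>0$ and at most this Weyl energy has
$\ZZ\leq16\pi^2-2\eta$.

Start the flow at a Yamabe metric conformal to $g$. If $\ZZ$ reaches
$16\pi^2-\eta$, pass at the first such time to a Yamabe metric in the current
conformal class, and start again. By Lemma \ref{mono} no singularity occurs before
that time. By \eqref{lyap}, each completed stage decreases $\WW$ by at least
$\eta/A$, while the conformal changes leave $\WW$ fixed. So there are at most
$8\pi^2A/\eta$ completed stages. The last solution stays in $\UU_\eta$, and it
converges by Proposition \ref{conv}.
\end{proof}

\section{Related Questions}

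The main remaining question is whether the conformal changes in Theorems
\ref{main} and \ref{reset} are needed. We do not know the answer even when $W=0$.
In that case \eqref{flow} is the gradient flow of $\int s^2$ in the round
conformal class, and Theorem \ref{small} gives convergence on $S^4$ whenever
$\int s^2<768\pi^2$, which is twice the minimum. Above this level Schwarzschild
necks cannot be excluded by energy alone. There is, however, a second monotone
quantity. If $g=u^2g_{S^4}$, the identity used in the proof of Lemma \ref{rp4}
gives
\[
\frac d{dt}\int u^5\,dV_{S^4}=-5\alpha\int u|z|^2\,dV_g ,
\]
which prevents concentration of volume. It would be interesting to know whether
this also prevents necks from pinching.

It would also be useful to make Proposition \ref{coer} effective. An explicit
constant in \eqref{c2} might extend Theorem \ref{main} to $\alpha=\frac1{12}$. A
good enough constant in \eqref{c3} would show that one can take $N=0$ in Theorem
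\ref{reset} on $S^4$.

\section{Appendix: An Algebraic Inequality}

The following inequality goes back to Margerin \cite{Margerin} and is used in
\cite{CGY}. We include a proof in our normalization.

\begin{lemma}\label{alg}
With $\nu^2=|W|^2+\frac12|z|^2$, one has
\[
\tfrac32W(z,z)-\tr z^3+18\det W\leq
\tfrac{\sqrt{24}}6\,\nu\big(|z|^2+3|W|^2\big).
\]
\end{lemma}

\begin{proof}
Normalize $\nu=1$. Put $x=|W^+|$, $y=|W^-|$ and $q=|z|/\sqrt2$, so that
$q^2+x^2+y^2=1$. Let $z_1,\dots,z_4$ be the eigenvalues of $z$, and put
$b_i=\frac12(z_1+z_{i+1})$ for $i=1,2,3$. In the associated bases of
$\Lambda^\pm$,
\[
\sum b_i^2=\tfrac12q^2,\qquad \tr z^3=24b_1b_2b_3,\qquad
W(z,z)=4\sum(W^+_{ii}+W^-_{ii})b_i^2 .
\]
Write $b_i^2=\frac16q^2(1+\tau_i)$, where $\sum\tau_i=0$ and $\sum\tau_i^2=6m^2$
with $0\leq m\leq1$. A traceless symmetric $3\times3$ matrix $T$ has
$\det T\leq|T|^3/(3\sqrt6)$. Hence
$\prod(1+\tau_i)\leq1-3m^2+2m^3\leq(1-m^2)^2$. Multiplied by $\sqrt{3/2}$, the
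left side of the lemma is therefore at most
\[
3mq^2(x+y)+2q^3(1-m^2)+3(x^3+y^3)
\leq q^2\big(2+\tfrac98(x+y)^2\big)+3(x^3+y^3),
\]
and the right side equals $2q^2+3x^2+3y^2$. It remains to show that
\[
\tfrac38(1-x^2-y^2)(x+y)^2\leq x^2(1-x)+y^2(1-y).
\]
For fixed $x+y$ both sides are affine in $xy$. So it suffices to check the cases
$q=0$, $xy=0$ and $x=y$. The first is clear. The second reduces to
$\frac38(1+x+y)\leq1$, and the third to $3x^2-2x+\frac12\geq0$.
\end{proof}

\end{document}
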